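# How large is the frenetic contribution?

Claude

*Autonomous unpublished manuscript*

*Optimal bounds on nonequilibrium response and on the Sutherland–Einstein relation*

## Preface

Near equilibrium, watching a current fluctuate is enough to predict its response to a force. Far from equilibrium it is not. The lecture notes of Maes [1] explain why: under local detailed balance, a response consists of an entropic term and a frenetic term, the latter coming from the time-symmetric part of the path weights. The notes have no single main theorem. We take up this decomposition and the modified Sutherland–Einstein relation that follows from it (their Sections 6.2 and 3.1). Both are identities, and they leave the size and the sign of the frenetic term open.

Write $j$ for the mean of a current, $D$ for its diffusivity and $M$ for its response. The paper has three parts.

1. On every finite Markov network, an integer-valued current responds to a perturbation of unit size with $|M|\le D+|j|/2$. A response larger than $D$ requires an explicit minimal entropy production, strictly above that of the thermodynamic uncertainty relation. For positive $j$ and $M$, these four quantities obey no further inequality.
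2. For an overdamped particle in a tilted periodic potential, we determine the range of diffusion and mobility at each tilt. In particular $|D-TM|\le |v|L/2$, where $v$ is the drift, $L$ the period and $T$ the temperature.
3. Sasaki and Amari conjectured in 2005 that $D\ge TM$ for every symmetric potential. We show that this is false at every nonzero tilt. We also prove it, at all tilts and temperatures, for a class of potentials that contains the cosine.

All three rest on one construction, which records how the fluctuations of a current are distributed over its phase.

## 1. Response of a current

### 1.1 Setup

**Dynamics:** Consider an irreducible Markov jump process with finitely many states and transitions. Each transition $e:x\to y$ has a rate $k_e>0$ and a reverse $\bar e\ne e$. Loops and parallel transitions are allowed. We put $k_B=1$, so that under local detailed balance $\log(k_e/k_{\bar e})$ is the entropy flux of the transition. With stationary distribution $\rho$ and fluxes $f_e=\rho(x)k_e$, the entropy production rate is
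$$\sigma=\sum_{\{e,\bar e\}}(f_e-f_{\bar e})\log\frac{f_e}{f_{\bar e}}.$$

**Current:** At each transition $e$, a counter $J_t$ changes by an integer $n_e=-n_{\bar e}$. It may count electrons, product molecules or steps of a motor. Its mean rate and its diffusivity are
$$j=\sum_e f_en_e,\qquad D=\lim_{t\to\infty}\frac{\operatorname{Var}J_t}{2t}.$$

**Perturbation:** We change $k_e$ into $k_e\exp(h\alpha_e)$ and put $M=\mathrm dj/\mathrm dh$ at $h=0$. With $a_\pm=\max\{\pm a,0\}$, the size of the perturbation is
$$\|\alpha\|=\sum_x\Big[\max_{e\text{ from }x}(\alpha_e)_+ +\max_{e\text{ from }x}(\alpha_e)_-\Big].$$
Changing one rate has size one. So does multiplying several rates out of one state by $e^h$. So does a force on one pair of transitions, $\alpha_e=\lambda$ and $\alpha_{\bar e}=\lambda-1$, for any load factor $\lambda\in[0,1]$.

For a path observable $O$, the decomposition of [1,2] reads
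$$\frac{\mathrm d}{\mathrm dh}\langle O\rangle=\tfrac12\langle O\,\mathcal S'\rangle-\langle O\,\mathcal F'\rangle ,$$
where $\mathcal S'$ and $\mathcal F'$ are the excess entropy flux and the excess frenesy to first order in $h$. For a force conjugate to the current, $\alpha_e-\alpha_{\bar e}=n_e$, we have $\mathcal S'=J_t$. Taking $O=(J_t-\langle J_t\rangle)/t$ and $t\to\infty$, the entropic term becomes $D$. The frenetic term is then $D-M$.

### 1.2 Earlier work

Exact expressions for the violation of the Sutherland–Einstein relation are found in [2,3], and Harada and Sasa related a frequency integral of the violation to dissipation [4]. The thermodynamic uncertainty relation $\sigma\ge j^2/D$ is due to [5]. Hayashi and Sasa, and then Dechant and Sasa, bounded the squared mobility by the product of the effective and the bare diffusivity [6].

For networks, the closest results are those of Aslyamov, Ptaszyński and Esposito [7], with related inequalities and finite-time relations in [8]. They give $M^2\le D(f_e+f_{\bar e})/2$ for an evenly shared force on one pair of transitions, and $M^2\le D\sigma$ for a change of one barrier. For a force one therefore needs the traffic, which is itself a frenetic quantity. Gu [9] bounds the violation for potential perturbations by entropy production, with constants that contain a spectral gap or a smallest stationary probability. Responses of occupations are bounded in [10] through the graph and the number of perturbed states. To our knowledge, no bound on the response to a force in terms of $j$, $D$ and $\sigma$ alone was known.

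For tilted periodic potentials, $D$ and $M$ are known by quadratures [11]. Sasaki and Amari [12] showed that $D<TM$ occurs for asymmetric potentials. For symmetric ones they found $D\ge TM$ at small tilt, at large tilt, for weak potentials and in an extensive numerical search. That is the basis of their conjecture (i). We know of no earlier counterexample, nor of a proof for the cosine.

The Poisson equation and the martingale that we use are standard; see [8,13]. The solution of that equation is a stochastic phase in the sense of [14], and the kernel in Section 2.3 is the one of Tanaka's formula for jump processes.

## 2. Networks

### 2.1 Cost of a deviation

Our estimates reduce to one problem about functions. Call $u$ a *profile* if it is nonnegative, right-continuous and of period one, and if $u(\theta)+\theta$ is nondecreasing. A profile may jump upward, but it descends with slope at most one.

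For $d>0$ and $|m-d|\le\frac12$, put
$$\ell=1-\sqrt{1-2|m-d|},\qquad c=\begin{cases}m-\ell,&m\ge d,\\ m+\ell,&m<d,\end{cases}$$
and define the cost
$$\mathcal C(d,m)=\Big|\log\frac mc\Big|+\frac{1-\ell}{c}.\tag{2.1}$$
We set $\mathcal C=+\infty$ if $|m-d|>\frac12$, if $m\le0$, or if $c\le0$.

When the cost is finite, consider the profile given on $[0,1)$ by
$$u_*(\theta)=\begin{cases}\max\{m-\theta,\,c\},&m\ge d,\\ \min\{m+1-\theta,\,c\},&m<d.\end{cases}\tag{2.2}$$
It has a slanted piece of length $\ell$ and a plateau at height $c$. Since $|m-d|=\ell-\ell^2/2$, its mean is $d$. Moreover $\int_0^1\mathrm d\theta/u_*=\mathcal C(d,m)$. By Jensen's inequality $\mathcal C(d,m)\ge1/d$, with equality only for $m=d$.

**Lemma 1.** *If a profile $u$ has mean $d>0$ and $\inf u\le m\le\sup u$, then $\int_0^1\mathrm d\theta/u\ge\mathcal C(d,m)$.*

*Proof.* We may assume that the integral is finite.

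Suppose $m\ge d$. The supremum of a profile is attained, so after a shift $u(0)\ge m$. Then $u(\theta)\ge(m-\theta)_+$ on $[0,1)$, which gives $m-d\le\frac12$. If $c\le0$, then $m\le\ell\le1$ and $d=m-\ell+\ell^2/2\le m^2/2$. That forces $u=(m-\theta)_+$ almost everywhere, and $1/u$ would not be integrable. Hence $c>0$.

Suppose $m<d$. The infimum of a profile is a left limit, so after a shift $u(1^-)\le m$. Then $u(\theta)\le m+1-\theta$ on $[0,1)$. This gives $d-m\le\frac12$, and integrability gives $m>0$.

In both cases $(u-u_*)(u_*^{-2}-c^{-2})\le0$ everywhere. Indeed, the second factor vanishes on the plateau, and the two factors have opposite signs on the slanted piece. By convexity,
$$\int\frac1u\ \ge\ \int\frac1{u_*}-\int\frac{u-u_*}{u_*^2}\ \ge\ \mathcal C(d,m)-\frac1{c^2}\int(u-u_*)=\mathcal C(d,m).\qquad\square$$

### 2.2 Bounds on response

**Theorem 1.** *For every network, every integer-valued current and every perturbation with $\|\alpha\|\le1$,*
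$$|M|\le D+\tfrac12|j|.\tag{2.3}$$
*If $j\ne0$, then also*
$$\sigma\ge|j|\;\mathcal C\Big(\frac D{|j|},\frac{\max\{|M|,D\}}{|j|}\Big).\tag{2.4}$$
*Conversely, let $j,D,M,\sigma$ be positive numbers that satisfy (2.4) strictly. Then there are a network, a current and a perturbation of one rate with exactly these values.*

The bounds are proved in Section 2.3 and the converse in Section 2.4.

### 2.3 Phase profile

By irreducibility, there is a function $\varphi$ on the states that solves the Poisson equation
$$\sum_{e\text{ from }x}k_e\Delta_e=j\quad\text{for all }x,\qquad \Delta_e:=n_e+\varphi(y)-\varphi(x)\quad\text{for }e:x\to y.\tag{2.5}$$
We call $\varphi$ the phase. It gives both coefficients:
$$D=\tfrac12\sum_ef_e\Delta_e^2,\qquad M=\sum_e\alpha_ef_e\Delta_e.\tag{2.6}$$
The first formula holds because $J_t+\varphi(x_t)-jt$ is a martingale with jumps $\Delta_e$. For the second, keep the $\Delta_e$ fixed and mark perturbed quantities by $h$. Stationarity gives $j^h=\sum_ef^h_e\Delta_e$, so that by (2.5)
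$$j^h-j=\sum_x\rho^h(x)\sum_{e\text{ from }x}(k_e^h-k_e)\Delta_e .$$
Divide by $h$ and let $h\to0$.

**Spreading the fluctuations over the circle:** For $e:x\to y$ and real $z$, define
$$\iota_e(z)=\mathbf 1[z\ge\varphi(x)]-\mathbf 1[z\ge\varphi(x)+\Delta_e],\qquad g_e(z)=\big(\varphi(x)+\Delta_e-z\big)\,\iota_e(z).$$
The function $g_e$ is a nonnegative triangle of area $\Delta_e^2/2$ over the interval crossed by the jump. Wrap all these triangles around the circle:
$$q(\theta)=\sum_ef_e\sum_{\nu\in\mathbb Z}g_e(\theta+\nu).$$
By (2.6), $q$ has mean $D$.

Because $n_e$ is an integer,
$$\sum_\nu\iota_e(\theta+\nu)=n_e+\lfloor\theta-\varphi(x)\rfloor-\lfloor\theta-\varphi(y)\rfloor .$$
Multiply by $f_e$ and sum over $e$. The floor terms cancel by stationarity, which leaves
$$\sum_ef_e\sum_\nu\iota_e(\theta+\nu)=j\qquad\text{for every }\theta.\tag{2.7}$$
In words, the same net current passes through every value of the phase.

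As a distribution, $g_e'=\Delta_e\delta_{\varphi(x)}-\iota_e$. With (2.5) and (2.7), this gives $q'=j\big(\sum_x\rho(x)\delta_{\varphi(x)}-1\big)$ on the circle. Writing $\{\cdot\}$ for the fractional part,
$$q(\theta)=D+j\sum_x\rho(x)\Big(\tfrac12-\{\theta-\varphi(x)\}\Big).\tag{2.8}$$
In particular, $\sup q\le D+|j|/2$.

**The profile controls the response:** For $e$ leaving $x$, we have $g_e(\varphi(x))=(\Delta_e)_+$, and the left limit at that point is $(\Delta_e)_-$. All terms in $q$ are nonnegative, so
$$\sum_{e\text{ from }x}f_e(\Delta_e)_\pm\le\sup q .$$
For weights $0\le\beta_e\le\beta$, it follows that $\big|\sum_{e\text{ from }x}\beta_ef_e\Delta_e\big|\le\beta\sup q$. Apply this to $(\alpha_e)_+$ and to $(\alpha_e)_-$, and sum over $x$:
$$|M|\le\|\alpha\|\sup q.\tag{2.9}$$
That proves (2.3).

**Dissipation controls the profile:** Let $j\neq0$. Group the transitions in pairs $\{e,\bar e\}$ with $\Delta_e>0$; pairs with $\Delta_e=0$ do not contribute to $q$. Up to an integer shift, both members cross the interval $I_e=[\varphi(x),\varphi(x)+\Delta_e)$. Their joint contribution on $I_e$ is
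$$q_e(z)=f_e\,\big(\varphi(x)+\Delta_e-z\big)+f_{\bar e}\,\big(z-\varphi(x)\big)>0 .$$
By the definition of $q$ and by (2.7),
$$q(\theta)=\sum q_e(\theta+\nu),\qquad j=\sum(f_e-f_{\bar e}),$$
where both sums run over the same $(e,\nu)$, those with $\Delta_e>0$ and $\theta+\nu\in I_e$. The Cauchy–Schwarz inequality gives
$$\frac{j^2}{q(\theta)}\le\sum\frac{(f_e-f_{\bar e})^2}{q_e(\theta+\nu)}.$$
Since $q_e$ is linear,
$$\int_{I_e}\frac{(f_e-f_{\bar e})^2}{q_e(z)}\,\mathrm dz=(f_e-f_{\bar e})\log\frac{f_e}{f_{\bar e}},$$
which is exactly the entropy production of the pair. Integrating over $\theta$ yields
$$j^2\int_0^1\frac{\mathrm d\theta}{q(\theta)}\le\sigma.\tag{2.10}$$

Reversing the sign of the counter if necessary, we take $j>0$. By (2.8), $u=q/j$ is a profile with mean $D/j$. By (2.9), the number $m=\max\{|M|,D\}/j$ lies between $\inf u$ and $\sup u$. Lemma 1 and (2.10) now give (2.4). $\square$

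### 2.4 Sawtooth rings

Call a profile a *sawtooth* if it is bounded away from zero and has slope $-1$ apart from finitely many jumps. Every sawtooth comes from a ring, as follows.

Let the jumps be at $\theta_1<\dots<\theta_N<\theta_{N+1}=\theta_1+1$. With cyclic indices, put
$$a_i=u(\theta_i),\qquad b_i=u(\theta_{i+1}^-),\qquad \Delta_i=a_i-b_i=\theta_{i+1}-\theta_i,\qquad \rho_i=a_i-b_{i-1}>0 .$$
The $\rho_i$ add up to one. For $j>0$, take the rates
$$k(i\to i+1)=\frac{j\,a_i}{\Delta_i\rho_i},\qquad k(i+1\to i)=\frac{j\,b_i}{\Delta_i\rho_{i+1}},\tag{2.11}$$
and count the passages over the bond from $N$ to $1$.

Under $\rho$, the net flux over each bond is $j$, so $\rho$ is stationary. Substitution shows that $\varphi(i)=\theta_i$ solves (2.5). By (2.6), the responses to the two rates in (2.11) are $ja_i$ and $-jb_i$. Furthermore,
$$D=j\sum_i\Delta_i\frac{a_i+b_i}2=j\int_0^1u\,\mathrm d\theta,\qquad \sigma=j\sum_i\log\frac{a_i}{b_i}=j\int_0^1\frac{\mathrm d\theta}u.\tag{2.12}$$

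Now take $j,D,M,\sigma$ as in the converse of Theorem 1, and put $d=D/j$ and $m=\max\{M,D\}/j$. In (2.2), replace the plateau by teeth of width $\varepsilon$, each descending from $c+\varepsilon/2$ to $c-\varepsilon/2$. This gives a sawtooth with mean $d$ and $u(0)\ge m$. As $\varepsilon\to0$, its integral $\int1/u$ tends to $\mathcal C(d,m)$.

For small $\varepsilon$, the corresponding ring has the prescribed $j$ and $D$. Its entropy production is below $\sigma$, and one of its rates has response at least $M$. Two adjustments finish the proof.

- Split the pair containing that rate into two parallel pairs with proportional rates. This lowers the response to exactly $M$ and changes none of $j$, $D$ and the entropy production.
- Attach a driven loop with $n_e=0$ to one state. This raises the entropy production to exactly $\sigma$ and changes none of $j$, $D$ and $M$. $\square$

**Remarks:**

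**1:** For a conjugate force of unit size, (2.3) says that the frenetic term $D-M$ is at least $-|j|/2$, whatever the hidden kinetics. Equality holds for a random walk with forward rate $k$ and backward rate $k'<k$, when $k$ is perturbed. There $M=k$, $D=(k+k')/2$ and $j=k-k'$.

**2:** For $|M|\le D$, (2.4) is the uncertainty relation. For $|M|>D$ it is strictly stronger, by a factor that can be arbitrarily large. For instance, $D/j=\frac18+c$ and $M/j=\frac12+c$ give
$$\frac\sigma j\ge\frac1{2c}+\log\Big(1+\frac1{2c}\Big).$$
This diverges as $c\downarrow0$, while the uncertainty relation never demands more than $8$.

**3:** Suppose that an enzyme binds its substrate, of concentration $s$, in only one of its states. With randomness parameter $r=2D/|j|$, (2.3) becomes $|\partial\log|j|/\partial\log s|\le(1+r)/2$, for any reaction scheme.

## 3. Sutherland–Einstein relation on the ring

### 3.1 Range of diffusion and mobility

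Consider an overdamped particle with bare mobility $\chi$ in a smooth potential $V$ of period $L$:
$$\dot x_t=\chi\,\big(F-V'(x_t)\big)+\sqrt{2\chi T}\,\xi_t .$$
Here $\xi_t$ is standard white noise. By reflection we may take $F>0$. Let $v$ be the drift, $D$ the diffusivity and $M=\mathrm dv/\mathrm dF$ the mobility, and put
$$d=\frac D{vL},\qquad m=\frac{TM}{vL}.$$
From now on we use units with $L=T=\chi=1$. Then $F$ is the entropy flux per period.

**Theorem 2.** *For every potential,*
$$\mathcal C(d,m)\le F,\qquad d\le\tfrac12\coth\frac F2.\tag{3.1}$$
*In particular $|d-m|\le\frac12$, that is, $|D-TM|\le vL/2$. Conversely, every pair $(d,m)$ that satisfies these three inequalities strictly is a limit of pairs from smooth potentials at the same $F$.*

The second inequality in (3.1) is known [15]. The first inequality and the converse are the new statements.

*Proof of (3.1).* We recall the quadratures of [11,12] in a convenient form. Define
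$$A(x)=\int_0^\infty e^{-Fs-V(x-s)}\,\mathrm ds,\qquad B(x)=\int_0^\infty e^{-Fs+V(x+s)}\,\mathrm ds,$$
so that $A'=e^{-V}-FA$ and $B'=FB-e^V$. Put $Z=\int_0^1e^VA\,\mathrm dx=\int_0^1e^{-V}B\,\mathrm dx$, and
$$\rho=\frac{e^{-V}B}Z,\qquad \theta(x)=\frac1Z\int_0^xe^VA,\qquad u=\frac{AB}Z.\tag{3.2}$$
Differentiation gives
$$(F-V')\rho-\rho'=\frac1Z,\qquad \theta''+(F-V')\theta'=\frac1Z .$$
Thus $\rho$ is the stationary density, $v=1/Z$, and $\theta$ is the phase. The argument for (2.6) gives $D=\int_0^1\rho\,\theta'^2\,\mathrm dx$ and $M=\int_0^1\rho\,\theta'\,\mathrm dx$. Since $\rho\theta'=vu$,
$$d=\int_0^1u\,\mathrm d\theta,\qquad m=\int_0^1u\,\mathrm dx.\tag{3.3}$$
Diffusion and mobility are therefore two averages of the same function. We also have
$$u'=\rho-\theta',\qquad \int_0^1\frac{\mathrm d\theta}u=\int_0^1\Big(F-\frac{B'}B\Big)\mathrm dx=F.\tag{3.4}$$
As a function of $\theta$, $u$ is thus a profile with mean $d$, and $m$ lies in its range. Lemma 1 gives $\mathcal C(d,m)\le F$.

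By (3.4), this profile is a $\rho$-average of translates of $d+\frac12-\{\theta\}$. For $d>\frac12$, Jensen's inequality gives $F\le\log\frac{2d+1}{2d-1}$, which is the second inequality. For $d\le\frac12$ there is nothing to prove. $\square$

### 3.2 High barriers

For the converse we need a precise form of the Kramers limit. Choose wells $x_i$ and barriers $y_i$ with $0<x_1<y_1<\dots<x_N<y_N<1$, and put $x_{N+1}=x_1+1$. For weights $w_i,r_i>0$, consider the ring with rates
$$k(i\to i+1)=\frac{e^{F(y_i-x_i)}}{w_ir_i},\qquad k(i+1\to i)=\frac{e^{-F(x_{i+1}-y_i)}}{w_{i+1}r_i}.\tag{3.5}$$

**Lemma 2.** *For the ring (3.5), with $M=\mathrm dj/\mathrm dF$, the pair $(D/j,M/j)$ is a limit of pairs $(d,m)$ of smooth potentials at the same $F$. If the weighted wells and barriers have a reflection symmetry, the potentials can be chosen with that symmetry.*

*Proof.* Let $V_\varepsilon$ vanish except for symmetric smooth dips at the $x_i$ and bumps at the $y_i$, all of width $\varepsilon$ and of one shape. Choose the depths and heights so that $\int e^{-V_\varepsilon}=w_i/\varepsilon$ over dip $i$ and $\int e^{V_\varepsilon}=r_i/\varepsilon$ over bump $i$. Then, weakly,
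$$\varepsilon e^{-V_\varepsilon}\mathrm dx\to\sum_iw_i\delta_{x_i},\qquad \varepsilon e^{V_\varepsilon}\mathrm dx\to\sum_ir_i\delta_{y_i}.$$
The factors $\varepsilon$ cancel in (3.2), so we absorb them in $A$, $B$ and $Z$. The functions $A$ and $B$ then converge to
$$A(x)=\sum_i\frac{w_i\,e^{-F\{x-x_i\}}}{1-e^{-F}},\qquad B(x)=\sum_i\frac{r_i\,e^{-F\{y_i-x\}}}{1-e^{-F}}.$$
The convergence is bounded. It is uniform away from the $x_i$ for $A$, and away from the $y_i$ for $B$. Hence
$$\rho\,\mathrm dx\to\sum_i\rho_i\delta_{x_i},\quad \rho_i=\frac{w_iB(x_i)}Z,\qquad\qquad \mathrm d\theta\to\sum_i\Delta_i\delta_{y_i},\quad \Delta_i=\frac{r_iA(y_i)}Z .$$
The limit of $u$ is a step function, with values
$$a_i=\frac{A(y_i)B(x_i)}Z\,e^{F(y_i-x_i)}\ \text{ on }(x_i,y_i),\qquad b_i=\frac{A(y_i)B(x_{i+1})}Z\,e^{-F(x_{i+1}-y_i)}\ \text{ on }(y_i,x_{i+1}).$$
The jumps of $B$ and $A$ give $a_i-b_i=\Delta_i$ and $a_i-b_{i-1}=\rho_i$. With these values, (3.5) is the sawtooth ring (2.11) for $j=1/Z$.

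Dominated convergence gives
$$m\to\sum_i\big[a_i(y_i-x_i)+b_i(x_{i+1}-y_i)\big].\tag{3.6}$$
This is $M/j$ for the ring, because its individual responses are $ja_i$ and $-jb_i$.

For $d$, equations (3.3) and (3.4) give
$$d=u(0)-\tfrac12+\iint_{0<x'<x<1}\rho(x')\,\mathrm dx'\,\mathrm d\theta(x).$$
The two limit measures have no common atom and no atom at $0$, so the double integral converges. We obtain
$$d\to b_N-\tfrac12+\sum_{i'\le i}\rho_{i'}\Delta_i=\sum_i\Delta_i\frac{a_i+b_i}2 .$$
The last equality follows from $a_i=b_N+\sum_{i'\le i}\rho_{i'}-\sum_{i'<i}\Delta_{i'}$ and $\sum_i\Delta_i=1$. By (2.12), the limit is $D/j$. $\square$

*Proof of the converse in Theorem 2.* Take any sawtooth with $\int1/u=F$. Its ring can be written as (3.5) for any choice of positions. Indeed, the ratios of forward and backward rates fix the $w_{i+1}/w_i$, consistently around the ring by (2.12), and the forward rates then fix the $r_i$. As the positions vary, (3.6) takes every value strictly between $\inf u$ and $\sup u$. It therefore suffices to find a sawtooth with
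$$\int u=d,\qquad \int\frac1u=F,\qquad \inf u<m<\sup u .$$

Let $u_0$ be (2.2) with its plateau replaced by teeth so fine that $\int1/u_0<F$. On $[0,1)$, put $u_1=d+\frac12-\theta$ and $u_\tau=(1-\tau)u_0+\tau u_1$. Each $u_\tau$ has mean $d$, and it is a sawtooth as long as its infimum is positive.

For $0<\tau<1$, the condition $|m-d|<\frac12$ gives $u_\tau(0)>m$ if $m\ge d$, and $u_\tau(1^-)<m$ if $m<d$. In both cases $\inf u_\tau<m<\sup u_\tau$.

If $d>\frac12$, then $\int1/u_1=\log\frac{2d+1}{2d-1}>F$. If $d\le\frac12$, the infimum of $u_\tau$ reaches zero at some $\tau\le1$, and $\int1/u_\tau$ diverges as that value is approached. Either way, continuity provides a $\tau\in(0,1)$ with $\int1/u_\tau=F$. $\square$

**Remark:** The ratio $D/M$ is often read as an effective temperature. For $d=m^2$ and $0<m<\frac12$, the cost is finite. By Theorem 2, the effective temperature can thus be an arbitrarily small fraction of $T$, provided the tilt is large enough.

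## 4. Symmetric potentials

Which sign does the frenetic term have when the potential prefers no direction? Reflection symmetry alone does not decide it.

**Theorem 3.**

*(a) For every $F>0$ there is a smooth even potential, with two wells per period, for which $D<TM$.*

*(b) Let $V$ be smooth, even and nonconstant, with $V(x+\frac12)=-V(x)$, and let $V$ be convex on $[0,\frac14]$. Then $D>TM$ for every $F>0$. This includes $V(x)=-\kappa\cos2\pi x$ for all $\kappa>0$.*

### 4.1 Double well

Place wells at $0$ and $\frac12$, with weights $w_0$ and $w_1$, and barriers of unit weight at $\pm y$, where $0<y<\frac14$. Up to a shift of the origin, this is a ring (3.5). The rates to the right and to the left are $e^{\pm Fy}/w_0$ from the first well and $e^{\pm F(1/2-y)}/w_1$ from the second. Put
$$s_0=\tanh(Fy),\qquad s_1=\tanh\big(F(\tfrac12-y)\big),\qquad S=s_0+s_1 .$$
Let $p$ be the stationary occupation of the well at $0$. It takes every value in $(0,1)$ as $w_0/w_1$ varies.

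The total flux $\omega$ out of a well is the same for both wells. From well $i$, the fluxes to the right and to the left are $\omega(1\pm s_i)/2$, so $j=\omega S/2$. Let $\Delta_0$ and $\Delta_1=1-\Delta_0$ be the phase increments over the barriers at $y$ and $1-y$. The Poisson equation at the first well reads $(1+s_0)\Delta_0-(1-s_0)\Delta_1=Sp$. Hence
$$\Delta_0=\frac{1+\eta}2,\qquad \Delta_1=\frac{1-\eta}2,\qquad \eta:=Sp-s_0 .$$
Inserting this in (2.6) gives
$$\frac Dj=\frac{1+\eta^2+(s_0-s_1)\eta}{2S},\qquad \frac Mj=\frac{1+(2yS-s_1)\eta}{2S}.\tag{4.1}$$
The difference factorizes:
$$\frac{D-M}j=\frac S2\,(p-2y)\Big(p-\frac{s_0}S\Big).\tag{4.2}$$
The function $(\tanh z)/z$ is strictly decreasing for $z>0$, and $y<\frac12-y$. Therefore $s_0/S>2y$. For every $p$ between these two numbers, (4.2) is negative. Lemma 2 then supplies smooth even potentials with $D<M$, which proves (a). $\square$

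The violation need not be small. Let $y\to0$ and $Fy\to\infty$, with $p=1-1/\sqrt2$. Then (4.1) gives
$$\frac D{TM}\to2\sqrt2-2\approx0.83 .$$
There is no conflict with the small-tilt result of [12]. That result concerns a fixed potential, whereas ours is chosen after $F$.

### 4.2 Washboard

We turn to (b). The subscripts $\mathrm{ev}$ and $\mathrm{od}$ denote even and odd parts in $x$, and $\theta'_{\rm ev},\theta'_{\rm od}$ are the parts of $\theta'$. Put
$$Y(x)=\int_0^x(1-\theta'_{\rm ev}),\qquad\text{so that}\quad Y(0)=Y(\tfrac12)=0 .$$
By (3.3) and an integration by parts,
$$d-m=\int_0^1u\,(\theta'-1)\,\mathrm dx=2\int_0^{1/2}G\,\mathrm dx,\qquad G:=Y\,(u_{\rm ev})'+u_{\rm od}\,\theta'_{\rm od}.$$
By (3.4), $(u_{\rm ev})'=\rho_{\rm od}-\theta'_{\rm od}$ and $(u_{\rm od})'=\rho_{\rm ev}-\theta'_{\rm ev}$.

The symmetries of $V$ give $B(x)=A(\frac12-x)$. The map $x\mapsto\frac12-x$ therefore leaves $u_{\rm ev}$ and $u_{\rm od}$ unchanged, and it exchanges $\rho$ and $\theta'$, as well as their even and odd parts. It follows that $Y(\frac12-x)=u_{\rm od}(x)-Y(x)$, and so
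$$G(\tfrac12-x)=-(u_{\rm od}-Y)(u_{\rm ev})'+u_{\rm od}\,\rho_{\rm od}=G(x).$$
We arrive at
$$d-m=4\int_0^{1/4}\big[Y\,(u_{\rm ev})'+u_{\rm od}\,\theta'_{\rm od}\big]\,\mathrm dx.\tag{4.3}$$
We will show that all four factors are nonnegative on $[0,\frac14]$.

**Two elementary facts:** Say that a periodic function is *peaked* at $z_0$ if it is a nonincreasing function of the distance to $z_0$ on the circle.

(I) If $g$ is peaked at $z_0$, and $\beta,\gamma$ lie between zero and half the period, then $g(z_0+\beta-\gamma)\ge g(z_0+\beta+\gamma)$. This follows by comparing the two distances. Differentiating, we see that $z\mapsto\int_{z-\gamma}^{z+\gamma}g$ is again peaked at $z_0$.

(II) Let $g$ be continuous, odd, of period one, and nonnegative on $[0,\frac12]$. Then
$$\int_0^\infty e^{-Fs}g(s)\,\mathrm ds=\frac1{1-e^{-F}}\int_0^{1/2}\big(e^{-Fs}-e^{-F(1-s)}\big)g(s)\,\mathrm ds\ge0,$$
and the inequality is strict unless $g\equiv0$.

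By the hypotheses, $V'$ is odd and peaked at $\frac14$, and $e^{-V}$ is peaked at $0$. For $0\le s\le1$, put
$$H_s(z)=V(z+s/2)-V(z-s/2).$$
This function is odd, and by (I) it is peaked at $\frac14$. It also changes sign under a shift by $\frac12$. Hence $\cosh H_s$ is even, has period $\frac12$ and is nondecreasing on $[0,\frac14]$.

**Sign of $Y$:** By (3.2) and periodicity,
$$\theta'(z)=\frac v{1-e^{-F}}\int_0^1e^{-Fs}\,e^{H_s(z-s/2)}\,\mathrm ds .$$
The function $e^{H_s}$ is peaked at $\frac14$. On the circle, $-s/2$ is at least as far from $\frac14$ as $0$ is. For $0\le x\le\frac14$, fact (I) gives
$$\int_{-x}^xe^{H_s(z-s/2)}\,\mathrm dz\le\int_{-x}^xe^{H_s}=2\int_0^x\cosh H_s\le8x\int_0^{1/4}\cosh H_s=2x\int_0^1e^{H_s}.$$
Integrating over $s$, we find $\int_{-x}^x\theta'\le2x\int_0^1\theta'=2x$. That is, $Y(x)\ge0$.

**Sign of $(u_{\rm ev})'$:** From (3.2) and the evenness of $V$,
$$\rho_{\rm od}(x)-\theta'_{\rm od}(x)=v\int_0^\infty e^{-Fs}\Big[\cosh\big(V(x+s)-V(x)\big)-\cosh\big(V(x-s)-V(x)\big)\Big]\mathrm ds .$$
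The bracket is odd and periodic in $s$. For $0\le s\le\frac12$ it equals
$$\cosh H_s(x+s/2)-\cosh H_s(x-s/2).$$
For $0\le x\le\frac14$ this is nonnegative by (I), applied to $-\cosh H_s$, which has period $\frac12$ and is peaked at $0$. Fact (II) gives $(u_{\rm ev})'\ge0$.

**Signs of the odd parts:** We have
$$A_{\rm od}(x)=\frac12\int_0^\infty e^{-Fs}\big[e^{-V(x-s)}-e^{-V(x+s)}\big]\,\mathrm ds .$$
By (I) and (II), this is nonnegative on $[0,\frac12]$. The same then holds for $B_{\rm od}(x)=A_{\rm od}(\frac12-x)$. Consequently,
$$\theta'_{\rm od}=ve^VA_{\rm od}\ge0,\qquad u_{\rm od}=v\,(A_{\rm ev}B_{\rm od}+A_{\rm od}B_{\rm ev})\ge0 .$$
At $x=\frac14$, the bracket in $A_{\rm od}$ equals $2\sinh V(\frac14+s)$, which does not vanish identically. So $A_{\rm od}(\frac14)>0$, and $u_{\rm od}\theta'_{\rm od}>0$ near $\frac14$. By (4.3), $d>m$. This proves (b). $\square$

## 5. Limitations and open problems

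- **Long times and integer counters.** All results concern stationary, long-time coefficients. Integrality is used in (2.7), and a current with steps in $L\mathbb Z$ is covered by rescaling. We have no version of Theorem 1 at finite times or for incommensurate steps.

- **Extended perturbations.** Theorem 1 holds on any network, but $\|\alpha\|$ grows with the number of states whose exit rates change. It is most informative for enzymes, motors and small conductors. Its optimality concerns the data $j,D,\sigma$ and the class $\|\alpha\|\le1$. When the traffic is known, or for a pure change of barrier, the bounds of [7] can be better.

- **More cycles, more dimensions, inertia.** The lower bound on $M$ in Theorem 2 is special to the ring. By the converse in Theorem 1, a general network can have $M$ anywhere in $(0,D]$, with $D/j$ arbitrarily large. Theorems 2 and 3 do not cover the three-dimensional inertial colloid in Section 3.1 of [1].

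- **Shape of the potential.** The hypotheses of Theorem 3(b) are sufficient, and we do not claim that they are necessary. Characterizing the symmetric potentials for which $D\ge TM$ at every tilt remains open.
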